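\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gl}{\hat{\mathcal L}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}

\title{\bf Covariant Finite Gauge Transformations\\ in Extended Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed, manifestly duality covariant formula is derived for the finite gauge transformations of extended field theory. It is built from a Jacobian and the $Y$-tensor, reduces to the Hohm--Zwiebach formula for $O(d,d)$, and holds on every section for $SL(5,\mathbb R)$, $SO(5,5)$, $E_6$, $E_7$, $E_8$ and their Kac--Moody extensions. The local gauge group, including its ancillary transformations, is determined, together with the composition law and the action on the generalised metric.
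\end{abstract}

\tableofcontents

\section{Introduction}

Double field theory (DFT) \cite{Siegel,HullZ} and extended field theory (EFT) \cite{BP,BCKT,HS8} describe supergravity using coordinates $X^M$ in a representation of a duality group $G$. A strong constraint restricts the fields to depend on a subspace of these coordinates, called a section. On a section one recovers generalised geometry \cite{Hull07,PW,CSW}. Infinitesimal gauge transformations are given by the generalised Lie derivative
\be\label{genlie}
\gl_VW^M=V^N\partial_NW^M-W^N\partial_NV^M+Y^{MN}{}_{PQ}\,\partial_NV^P\,W^Q ,
\ee
where $Y$ is an invariant tensor \cite{BCKT}. This construction extends to $E_8$ \cite{HS8}, to $E_9$ \cite{E9} and to general Kac--Moody algebras \cite{CP}. In those cases commutators produce further ``ancillary'' transformations. They have been studied through tensor hierarchy algebras for finite-dimensional $G$ \cite{CP2}, and in \cite{BKS} for $E_{11}$.

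Finite transformations have been approached in two ways. The first is to solve the constraint and use diffeomorphisms and $p$-form gauge transformations on the section. This was done by Hull for DFT \cite{Hull14}, by Rey and Sakatani for DFT and $SL(5,\mathbb R)$ \cite{RS}, and by Chaemjumrus and Hull for the M-theory sections of $SL(5,\mathbb R)$, $SO(5,5)$ and $E_6$ \cite{CH}. The corresponding $E_7$ transformations appear in the patching of generalised geometry \cite{PW,CSW,HMVW}. These formulae compose correctly, but they have only $GL(d)$ covariance and depend on the group and the section.

The second way keeps $G$ manifest. Hohm and Zwiebach \cite{HZ} proposed an $O(d,d)$ covariant matrix built from the Jacobian of a map of the doubled coordinates, and its relation to the generalised Lie derivative was established in \cite{Park,BCP,Naseer}. Berman, Cederwall and Perry \cite{BCP} posed the problem of finding such a matrix for the exceptional groups. They traced the difficulty to the fact that $Y$, viewed as an operation on matrices, is not an involution. To our knowledge the problem has remained open, even for $SL(5,\mathbb R)$.

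This paper solves it. For a map $X\mapsto X+\xi(X)$ obeying the constraint, put $a^M{}_N=\partial_N\xi^M$ and $Y(a)^M{}_Q=Y^{MN}{}_{PQ}a^P{}_N$. The transformation is
\be\label{main}
(\cT_\xi W)(X)=F(a)\,W(X+\xi),\qquad F(a)=\Big(\sum_{k\ge0}\Psi_k\Big)(1+a)^{-1},
\ee
where $\Psi_0=1$ and
\be\label{psi}
\Psi_k=\sum_{\substack{j_1+\dots+j_r=k\\ j_1,\dots,j_r\ge1}}
\frac{B_{j_1}B_{j_2}\cdots B_{j_r}}{j_1(j_1+j_2)\cdots(j_1+\dots+j_r)} ,
\ee
\be\label{Bj}
B_1=Y(a),\qquad B_j=(-1)^{j-1}\big(Y(a^j)-Y(a^{j-1})\,a\big)\quad(j\ge2).
\ee
The first terms are $\Psi_1=Y(a)$ and $\Psi_2=\frac12\big(Y(a)^2+Y(a)a-Y(a^2)\big)$. The constraint makes the series terminate, with $\Psi_k=0$ for $k>k_0$:
\be\label{table}
\begin{array}{c|cccccc}
G&O(d,d)&SL(5,\mathbb R)&SO(5,5)&E_6&E_7&E_8\\ \hline
k_0&2&4&6&6&9&18
\end{array}
\ee
For $E_9$, $E_{10}$, $E_{11}$ and other Kac--Moody groups it terminates on each component (Theorem~1).

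We also determine the algebra generated by (\ref{genlie}), to all levels, and integrate it (Theorem~2). The transformations (\ref{main}) and the ancillary transformations generate the whole local gauge group. The results of \cite{CH} follow on choosing the M-theory section for $E_4$, $E_5$ or $E_6$.

Our results are local and concern the internal gauge transformations. As stressed in \cite{Pap,Hull14}, the gauge group is not a group of diffeomorphisms of the extended space. The map $X\mapsto X+\xi$ serves here only to label a gauge transformation, and no patching of the extended coordinates is assumed.

\section{Covariant Transformations for Double Field Theory}

We first rewrite the DFT result in a form that can be generalised. Here $Y(a)=a^t$ is the transpose with respect to the $O(d,d)$ metric, and the strong constraint gives $aa^t=0$. Acting on vectors, the matrix of \cite{HZ} is
\be
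F=\tfrac12\big[(1+a^t)(1+a)^{-1}+(1+a)^{-1}(1+a^t)\big].
\ee
Since $(1+a)^{-1}a^t=a^t$, this is
\be\label{HZ2}
F=\big(1+a^t+\tfrac12a^ta\big)(1+a)^{-1}.
\ee
This agrees with (\ref{main}). Indeed, $B_1=a^t$, $B_2=a^ta-(a^t)^2$ and $B_3=(a^t)^3-(a^t)^2a$ give $\Psi_2=\frac12a^ta$ and $\Psi_3=0$, and the higher terms vanish by Theorem~1 below.

Now replace $\xi$ by $t\xi$. Differentiating (\ref{HZ2}) and using $aa^t=0$ gives
\be\label{dftode}
\frac{d}{dt}F(ta)=F(ta)\,\big(Y(b_t)-b_t\big),\qquad b_t=a(1+ta)^{-1}.
\ee
Differential equations along one-parameter families were used to study the DFT matrix by Park \cite{Park} and Naseer \cite{Naseer}. The useful feature of (\ref{dftode}) is that it makes sense for any $Y$. We shall show that its solution is always of the form (\ref{main}).

\section{Covariant Transformations for Extended Field Theory}

\subsection{Extended field theory on a section}

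We use the framework of Cederwall and Palmkvist \cite{CP}. Let $\fg$ be a split real symmetrisable Kac--Moody algebra with simple roots $\alpha_j$, and choose an invariant form with $(\alpha_j,\alpha_j)>0$. Derivatives lie in the irreducible integrable module $R$ of highest weight $\lambda$, and generalised vectors lie in its dual $E$. For $V\in E$ and $s\in R$, the matrix $V\otimes s$ acts by $W\mapsto V\langle s,W\rangle$. With dual bases $\tau_i,\tau^i$ of $\fg$, the $Y$-tensor is
\be\label{zdef}
Y(a)=a+z(a),\qquad z(V\otimes s)=-\langle s,\tau^iV\rangle\,\tau_i+\beta\langle s,V\rangle\,1,
\ee
where $\beta=(\lambda,\lambda)-1$. The map $z$ is equivariant and takes values in $\fg\oplus\mathbb R$, and
\be
\gl_V=V^N\partial_N+z(\partial V).
\ee

Up to the action of $G$, a section is specified by a line of nodes $1,\dots,d-1$ forming an $\mathfrak{sl}(d)$ subdiagram, with $(\alpha_k,\alpha_k)=2$ and $(\lambda,\alpha_k)=\delta_{k1}$ \cite{CP}. The section $S\subset R$ is spanned by vectors $s^1,\dots,s^d$ of weights
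\be
\epsilon_1=\lambda,\qquad \epsilon_{k+1}=\epsilon_k-\alpha_k,\qquad (\epsilon_m,\epsilon_n)=\beta+\delta_{mn}.
\ee
Our only further assumption is that \emph{all the products $(\lambda,\alpha_j)$ are integers}. This is automatic if $\fg$ is simply laced, or if $\lambda$ is the fundamental weight of node 1.

Let $e_m\in E$ be the weight vectors dual to the $s^m$, and let $T$ be their span. Then $E=T\oplus\tilde E$, where $\tilde E$ is the annihilator of $S$, and we write $V=v+\tilde V$. We identify $S=T^*$ and $s^m=dx^m$. Fields depend only on the $x^m$, so $\partial V=\partial_mV\otimes s^m$ lies in $E\otimes S$. We need three facts.

\paragraph{(a) The constraint.}
Call a root \emph{outer} if it is not a root of $\mathfrak{sl}(d)$. Root vectors of positive outer roots annihilate $S$, because $\lambda$ is the highest weight. So only $\mathfrak{sl}(d)$ and the Cartan subalgebra contribute to $\tau^i\otimes\tau_i$ on $S\otimes S$, where it equals $\beta$ plus the permutation. Substituting in (\ref{zdef}) gives $s\circ z(a)=-s\circ a$ for $s\in S$ and $a\in E\otimes S$. Thus
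\be\label{constraint}
b\,Y(a)=0\qquad\text{for all }a,b\in E\otimes S .
\ee

\paragraph{(b) The remaining components have only lower indices.}
The elements $z(e_m\otimes s^n)$ span a subalgebra $\mathfrak{gl}(d)$, acting on $T$ as $-e_m\otimes s^n$. The diagonal element $z(e_m\otimes s^m)$ (no sum) has eigenvalue $\beta-(\epsilon_m,\mu)$ on the weight $-\mu$ of $E$, and $(\epsilon_m,\alpha)$ on the root $\alpha$.

These eigenvalues are non-negative integers on $\tilde E$ and on the positive outer roots. To see this, note that the Weyl group of $\mathfrak{sl}(d)$ permutes the $\epsilon_m$ and preserves both sets of weights, so we may take $\epsilon_m=\lambda$. The claim for roots is then dominance and integrality of $\lambda$. If $\mu\ne\lambda$ is a weight of $R$, then $\lambda-\mu$ contains a simple root with $(\lambda,\alpha_j)\ge1$, so $(\lambda,\mu)\le\beta$, as required.

Grade $E$ and $\fg$ by $D=\sum_mz(e_m\otimes s^m)$, and let $\fn$ be the part of $\fg$ of positive degree. Then
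\be
E=T\oplus\bigoplus_{p\ge0}E_p,\qquad \fn=\bigoplus_{p\ge1}\fn_p ,
\ee
with $T$ in degree $-1$. By integrability and the positivity just shown, $E_p$ and $\fn_p$ are direct sums of submodules of $(T^*)^{\otimes p}$.

For $J\in GL(d)$, let $\rho(J)$ be the action of a pull-back with Jacobian $J$. It is given by $\rho(J)w=J^{-1}w$ on $T$ and $\rho(J)s=s\circ J$ on $T^*$. On $E_p$ it is a polynomial of degree $p$ in $J$. The map $z$ is $\rho$-equivariant, and
\be\label{split}
\gl_V=\Lie_v+z(\partial\tilde V),
\ee
where $\Lie_v$ is the ordinary Lie derivative.

\paragraph{(c) The map $z:E_p\otimes S\to\fn_{p+1}$ is onto.}
Its image is spanned by root vectors. If it missed part of a root space $\fg_\alpha\subset\fn$, some non-zero $y\in\fg_{-\alpha}$ would be orthogonal to the image. By (\ref{zdef}) and degree counting, this means $yS=0$. Choose $y'\in\fg_\alpha$ with $(y',y)=1$. Then $[y',y]$ is the Cartan element dual to $\alpha$ \cite[Theorem 2.2]{Kac}. Since $y'S=0$, we get $(\alpha,\epsilon_m)=0$ for all $m$. This contradicts $\fg_\alpha\subset\fn$. The same argument applied to $T$ shows that $\fn$ acts faithfully on $E$.

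\medskip
If $\fg$ is infinite-dimensional, we allow formal sums over the degree in $E$ and $\fn$. Each homogeneous component of a field is required to take values in a finite-dimensional subspace. Every expression below is then a finite sum in each degree. We write $N=\exp\fn$.

\subsection{The transformation matrix}

Let $\xi=\xi^me_m+\tilde\xi$ be a parameter on an open patch $\cU\subset\mathbb R^d$, and set
\be
a=\partial_m\xi\otimes s^m,\quad A^m{}_n=\partial_n\xi^m,\quad
\varphi_t^m(x)=x^m+t\xi^m(x),\quad J_t=1+tA .
\ee
The matrix $1+ta$ is invertible exactly when $J_t$ is. Define $u_t\in N$ by
\be\label{ut}
\dot u_t=u_t\,\theta_t,\qquad u_0=1,\qquad
\theta_t=z\big(\rho(J_t)\partial_m\tilde\xi\otimes s^m\big).
\ee
By (b), the $\fn_p$ component of $\theta_t$ is a polynomial in $t$ of degree at most $p-1$. Equation (\ref{ut}) can therefore be solved degree by degree for all $t$. By induction, the part of $u_t$ that raises the degree by $p$ is a polynomial in $t$ of degree at most $p$.

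Where $J_t$ is invertible, put $F_t=u_t\,\rho(J_t)$. We have
\be
\frac{d}{dt}\rho(J_t)=\rho(J_t)\,z(AJ_t^{-1}),\qquad
\rho(J_t)^{-1}\theta_t\,\rho(J_t)=z\big(\partial_m\tilde\xi\otimes(s^m\circ J_t^{-1})\big).
\ee
The two arguments of $z$ add up to $\partial_m\xi\otimes(s^m\circ J_t^{-1})=a(1+ta)^{-1}$. Hence
\be\label{ode}
\dot F_t=F_t\,z(b_t),\qquad b_t=a(1+ta)^{-1},
\ee
which is the general form of (\ref{dftode}).

Next put $\Psi(t)=F_t(1+ta)$. On $\tilde W\in\tilde E$ and $w\in T$ it acts as
\be
\Psi(t)\tilde W=u_t\,\rho(J_t)\tilde W,\qquad
\Psi(t)w=u_t\big(w+t\,\rho(J_t)\,w^m\partial_m\tilde\xi\big).
\ee
The inverse Jacobian has cancelled. By the degree bounds above, the $E_q$ component of the first expression is a polynomial in $t$ of degree at most $q$. That of the second has degree at most $q+1$. So if we write $\Psi(t)=\sum_kt^k\Psi_k$, then
\be\label{term}
\Psi_kE\subset\bigoplus_{q\ge k-1}E_q\qquad(k\ge1).
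\ee

To find the coefficients, use (\ref{ode}) and $z(b_t)(1+ta)=Y(b_t)(1+ta)-a$. They give $\dot\Psi=F_t\,Y(b_t)(1+ta)$. The constraint (\ref{constraint}) implies $Y(b_t)=(1+ta)Y(b_t)$, so near $t=0$
\be
\dot\Psi=\Psi\;Y(b_t)(1+ta)=\Psi\sum_{j\ge1}t^{j-1}B_j ,
\ee
with $B_j$ as in (\ref{Bj}). Comparing powers of $t$ gives
\be
k\Psi_k=\sum_{j=1}^k\Psi_{k-j}B_j ,
\ee
whose solution is (\ref{psi}). Since $\Psi_k$ is homogeneous of degree $k$ in $a$, we conclude that $F_t=F(ta)$ wherever $J_t$ is invertible.

Finally, suppose that $\varphi_t$ is an embedding of $\cU$ for $0\le t\le1$. This holds, for example, if $\cU$ is convex and $\|A\|<1$. Define $V_t=\xi\circ\varphi_t^{-1}$. By the chain rule, $(\partial V_t)(\varphi_t(x))=b_t(x)$. Therefore
\be
\frac{d}{dt}\big[F_t\,W(\varphi_t(x))\big]
=F_t\big[V_t^m\partial_mW+z(\partial V_t)W\big](\varphi_t(x)),
\ee
and the bracket on the right is $\gl_{V_t}W$. We have proved the following.

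\begin{theorem}
Let $a=\partial\xi$ obey the strong constraint, with $1+a$ invertible, and define $F(a)$ by (\ref{main})--(\ref{Bj}).
\begin{enumerate}
\item[(i)] Only terms with $k\le q+1$ contribute to the $E_q$ component. If $E$ has top degree $r$, then $\Psi_k=0$ for $k>r+1$.
\item[(ii)] On any section, $F(a)=u_1\,\rho(1+A)$ with $u_1\in N$ given by (\ref{ut}). In particular, for finite-dimensional $G$ and $\det(1+a)>0$, the matrix $F(a)$ lies in $G\times\mathbb R^+$.
\item[(iii)] If the $\varphi_t$ are embeddings for $0\le t\le1$, then $\cT_\xi$ is exactly the integral of generalised Lie derivatives:
\be
\frac{d}{dt}\cT_{t\xi}=\cT_{t\xi}\,\gl_{V_t},\qquad \cT_0=1 .
\ee
\end{enumerate}
\end{theorem}

The section was used only in the proof. Each $\Psi_k$ is built from $a$ and $Y$, so it is $G$-covariant and has the same form on all sections.

\subsection{The gauge algebra}

To compose these transformations we need the algebra generated by the $\gl_V$. From now on patches are contractible.

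Split $\fn=\ff\oplus\fm$, where $\ff$ is the sum of the submodules isomorphic to exterior powers $\Lambda^pT^*$, and $\fm$ is the sum of all other irreducible submodules. Let $\pi:\fn\to\ff$ be the projection. We call $\ff$ the \emph{form} part and $\fm$ the \emph{mixed} part, and use the same terms for $\tilde E$ and $\tilde E\otimes S$.

The module $\Lambda^{p+q}T^*$ occurs at most once in $(T^*)^{\otimes(p+q)}$. The antisymmetriser factors through those on the first $p$ and the last $q$ indices. So an equivariant map from a product of two of our irreducible modules to $\Lambda^{p+q}T^*$ vanishes unless both are forms, and is then a multiple of the wedge product. This has three consequences.
\begin{itemize}
\item $\fm$ is an ideal of $\fn$.
\item The bracket on $\ff\cong\fn/\fm$ is a wedge product with constant coefficients. Closed $\ff$-valued forms thus form a nilpotent Lie algebra.
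\item If $\tilde V_\ff$ is the form part of $\tilde V$, then
\be\label{kappa}
\pi z(\partial\tilde V)=\kappa(d\tilde V_\ff),
\ee
where $\kappa$ is a constant linear map acting on the multiplicity labels. By (c), it is onto $\ff$.
\end{itemize}
Algebras of forms of this kind are familiar from \cite{CJLP,HJL,Bar}.

It follows that
\be\label{alg}
\mathfrak G=\{\,\Lie_v+C\ :\ C:\cU\to\fn,\quad d\,\pi C=0\,\}
\ee
is a Lie algebra containing every $\gl_V$. By (\ref{split}), (\ref{kappa}) and the Poincar\'e lemma, every element of $\mathfrak G$ has the form $\gl_V+\Sigma$ with $\Sigma:\cU\to\fm$. We call such a $\Sigma$ \emph{ancillary}.

We now show that every ancillary transformation is forced by closure. The mechanism is the classical one that singles out $d$ among natural operators \cite{Terng}. Expanding the derivatives and using the equivariance of $z$ gives
\be\label{comm}
\gl_{\Lie_v\tilde V}-[\gl_v,\gl_{\tilde V}]=z\big(z(\partial_m\partial v)\tilde V\otimes s^m\big).
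\ee
Take $v^k=(\sigma_lx^l)\,x^k$ with $\sigma$ a constant covector, so that $\partial_m\partial v=e_m\otimes\sigma+\sigma_m1_T$. On $E_p$, the element $z(1_T)=D$ acts as $p$. The element $z(e_m\otimes\sigma)$ acts on each covector factor by $s\mapsto\langle s,e_m\rangle\sigma$. So for $\tilde V\in E_p$ the right side of (\ref{comm}) is
\be
z\big(P(\tilde V\otimes\sigma)\big),\qquad P=\sum_{i=1}^p\big(1+P_{i,p+1}\big),
\ee
where $P_{i,p+1}$ exchanges two factors of $(T^*)^{\otimes(p+1)}$.

Each summand of $P$ is symmetric and non-negative for the Euclidean inner product. The kernel of $P$ therefore consists of the tensors that are odd under every $P_{i,p+1}$. These transpositions generate the symmetric group, so the kernel is $\Lambda^{p+1}T^*$. Hence the image of $P$ on $E_p\otimes S$ is its whole mixed part. By (c), $z$ maps this onto $\fm\cap\fn_{p+1}$.

The field $\tilde V(x)$ is arbitrary and appears without derivatives. So any $\Sigma:\cU\to\fm$ is a sum of $d$ expressions (\ref{comm}), with $\sigma=s^1,\dots,s^d$. This proves that the $\gl_V$ generate exactly $\mathfrak G$.

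An irreducible submodule of $(T^*)^{\otimes p}$ is mixed precisely when one of its weights has an entry at least 2. So $\fm\neq0$ precisely when some root has $(\lambda,\alpha)\ge2$, in line with the criterion for ancillary transformations in \cite{CP}.

\subsection{The gauge group and the composition law}

Let $\mathcal G$ consist of the operators
\be\label{group}
u\,\varphi^*,\qquad \varphi:\cU\to\cU'\ \text{a diffeomorphism},\quad u:\cU\to N,\quad d\,\pi\log u=0 .
\ee
They take fields on $\cU'$ to fields on $\cU$, and compose as
\be\label{law}
(u_1\varphi_1^*)(u_2\varphi_2^*)=u_1\,(\varphi_1^*u_2)\,(\varphi_2\circ\varphi_1)^* .
\ee
The Baker--Campbell--Hausdorff series preserves closed forms, so $\mathcal G$ is closed under composition and inversion.

Consider a time-dependent element $\Lie_{v_t}+C_t$ of $\mathfrak G$, on patches moving with the flow of $v_t$. The solution of $\dot{\cT}_t=\cT_t(\Lie_{v_t}+C_t)$ with $\cT_0=1$ is $u_t\varphi_t^*$, where now
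\be
\dot\varphi_t=v_t\circ\varphi_t,\qquad \dot u_t=u_t\,\varphi_t^*C_t .
\ee
Put $\omega_t=\pi\log u_t$. The degree $p$ part of $\dot\omega_t$ is that of $\pi\varphi_t^*C_t$, plus brackets of lower-degree parts of $\omega_t$ and $\pi\varphi_t^*C_t$. By induction $\omega_t$ is closed, so $\cT_t\in\mathcal G$. Conversely, if $u\varphi^*\in\mathcal G$ then $\log u\in\mathfrak G$. So $u\varphi^*$ arises by integration whenever $\varphi$ is isotopic to the inclusion of $\cU$ in $\mathbb R^d$.

Now return to $\cT_\xi$, with $\varphi_t=x+t\xi$ as in Section 3.2. For each $p$-form component of $\tilde\xi$, define
\be\label{xit}
\xi_{(p)}(t)=\frac1{p!}\,\tilde\xi_{m_1\dots m_p}(x)\;d\varphi_t^{m_1}\wedge\dots\wedge d\varphi_t^{m_p}.
\ee
Equations (\ref{ut}) and (\ref{kappa}) give
\be\label{theta}
\pi\theta_t=\sum_p\kappa\big(d\xi_{(p)}(t)\big).
\ee
This is exact whether or not $\varphi_t$ is invertible. The induction above then shows that $\cT_\xi\in\mathcal G$ whenever $x\mapsto x+\xi$ is a diffeomorphism onto its image.

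There are two simple cases. If $v\in T$ then $\cT_v=(x+v)^*$, and if $\eta\in\tilde E$ then $\cT_\eta=\exp\gl_\eta$. Given $u\varphi^*\in\mathcal G$, take $v=\varphi-x$ and choose $\eta$ with $\kappa(d\eta_\ff)=\pi\log u$. Then $u\cT_\eta^{-1}$ lies in $\exp\fm$, so $u\varphi^*=e^\Sigma\,\cT_\eta\cT_v$.

One factor suffices if the endomorphisms $M_p=\int_0^1\rho(J_t)\,dt$ of $\Lambda^pT^*$, for $p<d$, are invertible throughout $\cU$. This holds for small $A$. By (\ref{theta}), the degree $p+1$ part of $\pi\log u_1$ is
\be
\kappa\, d\big(M_p\,\xi_{(p)}(0)\big)+\big(\text{a closed form built from the }\xi_{(q)}\text{ with }q<p\big).
\ee
Any prescribed closed form can therefore be matched by choosing the components of $\tilde\xi$ in order of increasing degree.

Finally, let $\chi(X)=\xi(X)+\zeta(X+\xi)$ describe the composite of two coordinate maps. With $b=(\partial\zeta)(X+\xi)$ and $c=\partial\chi$, we have $1+c=(1+b)(1+a)$. Both $\cT_\xi\cT_\zeta$ and $\cT_\chi$ lie in $\mathcal G$ and cover the same diffeomorphism. They therefore differ by an element of $\mathcal G$ with $\varphi$ the identity. We collect these results.

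\begin{theorem}
On contractible patches of any section:
\begin{enumerate}
\item[(i)] The generalised Lie derivatives generate exactly the Lie algebra $\mathfrak G$ of (\ref{alg}).
\item[(ii)] The transformations obtained by integrating $\mathfrak G$ are exactly the elements of $\mathcal G$ with $\varphi$ isotopic to the inclusion.
\item[(iii)] Every $\cT_\xi$ that covers a diffeomorphism lies in $\mathcal G$. Every element of $\mathcal G$ equals $e^\Sigma\,\cT_\eta\cT_v$ with $\Sigma$ ancillary, $\eta\in\tilde E$ and $v\in T$. If $\partial\varphi$ is uniformly close to $1$, it equals $e^\Sigma\,\cT_\xi$ for a single $\xi$.
\item[(iv)] The composition law is
\be\label{Delta}
\cT_\xi\cT_\zeta=\Delta\,\cT_\chi,\qquad \Delta=F(a)F(b)F(c)^{-1}=e^\Sigma\exp\gl_\eta ,
\ee
for some ancillary $\Sigma$ and some $\eta\in\tilde E$.
\end{enumerate}
\end{theorem}

Equation (\ref{ode}) gives $\log F(a)=z(a)-\frac12z(a^2)+\dots$, so to second order
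\be
\log\Delta=\tfrac12\big([z(a),z(b)]+z([a,b])\big)+\dots .
\ee
For DFT this is $\frac12(b^ta-a^tb)$, the abelian gerbe term of \cite{BCP}. In general $\Delta$ takes values in the non-abelian group $N$.

\section{The Exceptional Groups}

For $E_n$ take $\lambda$ to be the fundamental weight of node 1, with node $n$ attached to node $n-3$. The top degrees of $E$ on the two maximal sections follow from the standard decompositions:
\be
\begin{array}{c|ccccc}
&SL(5,\mathbb R)&SO(5,5)&E_6&E_7&E_8\\ \hline
\text{M-theory}&2&5&5&8&17\\
\text{type IIB}&3&3&5&7&15
\end{array}
\ee
For $O(d,d)$ the top degree is 1. Theorem 1(i) then gives (\ref{table}).

We now evaluate (\ref{main}) on the M-theory section, where $d=n$. The algebra $\fn$ is generated by $\fn_3=\Lambda^3T^*$. The standard low-level decompositions are $\fn_6=\Lambda^6T^*$, $E_2=\Lambda^2T^*$ and $E_5=\Lambda^5T^*$ \cite{CSW,West}. We normalise them so that, for 3-forms $\gamma$ and $\gamma'$,
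\be\label{norm}
[\gamma,\gamma']=-\gamma\wedge\gamma',\qquad
\pi z(\partial\tilde V)=-d\tilde v_{(2)}-d\tilde v_{(5)} .
\ee

There are no further forms in $\fn$, for any $n$. In $\ff$, the bracket $[\gamma,[\gamma',\gamma'']]$ is a fixed multiple of $\gamma\wedge\gamma'\wedge\gamma''$. This product is invariant under cyclic permutations, so the Jacobi identity forces the bracket to vanish. Since $\ff$ is generated by 3-forms,
\be\label{fM}
\ff=\Lambda^3T^*\oplus\Lambda^6T^*,\qquad \fm=\bigoplus_{p\ge9}\fn_p .
\ee

Write $d\xi_{(2)}(t)=h_0+th_1+t^2h_2$, where
\begin{align}
h_0&=\tfrac12\,d\tilde\xi_{mn}\wedge dx^m\wedge dx^n,\qquad
h_1=d\tilde\xi_{mn}\wedge dx^m\wedge d\xi^n,\nonumber\\
h_2&=\tfrac12\,d\tilde\xi_{mn}\wedge d\xi^m\wedge d\xi^n .
\end{align}
Triple brackets vanish in $\ff$, so (\ref{ut}) gives
\be
\pi\log u_1=\int_0^1\pi\theta_t\,dt+\frac12\int_{0<s<t<1}[\pi\theta_s,\pi\theta_t]\,ds\,dt .
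\ee
The integral of $s^it^j$ over the triangle is $1/\big((i+1)(i+j+2)\big)$. Using (\ref{theta}) and (\ref{norm}), we find
\be\label{FM}
\cT_\xi=e^{\Sigma}\,e^{-\Lambda_{(3)}-\Lambda_{(6)}}\,\varphi^*,\qquad \varphi=x+\xi ,
\ee
with $\Sigma\in\fm$ and with the exact forms
\begin{align}
\Lambda_{(3)}&=h_0+\tfrac12h_1+\tfrac13h_2,\label{L3}\\
\Lambda_{(6)}&=\int_0^1d\xi_{(5)}(t)\,dt+\tfrac1{12}h_0\wedge h_1+\tfrac1{12}h_0\wedge h_2+\tfrac1{60}h_1\wedge h_2 .\label{L6}
\end{align}

\subsection{$SL(5,\mathbb R)$, $SO(5,5)$ and $E_6$}

Here $\fm=0$. The non-zero actions of a 3-form $\gamma$ and a 6-form $\delta$ are
\be
\gamma\cdot w=\iota_w\gamma,\qquad \gamma\cdot\tilde w_{(2)}=\tilde w_{(2)}\wedge\gamma,\qquad \delta\cdot w=\iota_w\delta .
\ee
With all components of $W$ on the right pulled back by $\varphi$, equation (\ref{FM}) reads
\begin{align}
w'&=w,\qquad\qquad \tilde w'_{(2)}=\tilde w_{(2)}-\iota_w\Lambda_{(3)},\nonumber\\
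\tilde w'_{(5)}&=\tilde w_{(5)}-\tilde w_{(2)}\wedge\Lambda_{(3)}+\tfrac12\iota_w\Lambda_{(3)}\wedge\Lambda_{(3)}-\iota_w\Lambda_{(6)} .\label{E6}
\end{align}
These are the transformations of \cite{CH}, whose parameters are related to ours by $\varphi^*d\tilde v_{(2)}=\Lambda_{(3)}$ and $\varphi^*d\tilde v_{(5)}=\Lambda_{(6)}$.

\subsection{$E_7$}

Again $\fm=0$, and there is a further component $\tilde w_{(1,7)}\in T^*\otimes\Lambda^7T^*$. Write $j\gamma\wedge\omega=dx^m\otimes(\iota_{e_m}\gamma\wedge\omega)$. The additional actions are $\gamma\cdot\tilde w_{(5)}=j\gamma\wedge\tilde w_{(5)}$ and $\delta\cdot\tilde w_{(2)}=-j\delta\wedge\tilde w_{(2)}$ \cite{PW,CSW}. Expanding the exponential in (\ref{FM}) gives (\ref{E6}) together with
\begin{align}
\tilde w'_{(1,7)}={}&\tilde w_{(1,7)}-j\Lambda_{(3)}\wedge\tilde w_{(5)}+j\Lambda_{(6)}\wedge\tilde w_{(2)}
+\tfrac12j\Lambda_{(3)}\wedge\Lambda_{(3)}\wedge\tilde w_{(2)}\nonumber\\
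&+\tfrac12j\Lambda_{(3)}\wedge\iota_w\Lambda_{(6)}-\tfrac12j\Lambda_{(6)}\wedge\iota_w\Lambda_{(3)}
-\tfrac16j\Lambda_{(3)}\wedge\Lambda_{(3)}\wedge\iota_w\Lambda_{(3)} .
\end{align}
Thus the known patching rule of $E_7$ generalised geometry is the restriction of (\ref{main}) to this section.

\subsection{$E_8$ and the Kac--Moody groups}

For $E_8$, the ideal $\fm=\fn_9=T^*\otimes\Lambda^8T^*$ is the top level of the adjoint representation. Under $R\cong\fg$ it is the section $S$ itself. Our ancillary parameter is therefore the covariantly constrained parameter $\Sigma_M$ of Hohm and Samtleben \cite{HS8}. The transformations with $\partial\varphi$ close to $1$ are
\be
W'(X)=\exp(\Sigma_M\tau^M)\Big(\sum_{k=0}^{18}\Psi_k\Big)(1+a)^{-1}\,W(X+\xi).
\ee

For every $n\ge9$, equations (\ref{fM})--(\ref{L6}) hold unchanged. By (\ref{law}), the gauge group modulo ancillary transformations consists of triples $(\varphi,\Lambda_{(3)},\Lambda_{(6)})$ of a diffeomorphism and two closed forms. The product of such a triple with a primed one is
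\be
\Big(\varphi'\circ\varphi,\ \ \Lambda_{(3)}+\varphi^*\Lambda'_{(3)},\ \ \Lambda_{(6)}+\varphi^*\Lambda'_{(6)}+\tfrac12\Lambda_{(3)}\wedge\varphi^*\Lambda'_{(3)}\Big).
\ee
The group $\mathcal G$ is the one forced by closure of (\ref{genlie}). A particular theory may have additional symmetries outside $\fg\oplus\mathbb R$, such as the Virasoro shift used for $E_9$ in \cite{E9}. These are not included here.

\section{Generalised Tensors and the Generalised Metric}

In this section $G$ is finite-dimensional. A generalised tensor transforms with a factor $F$ for each upper index and a factor $F^{-1}$ for each lower index. A density of additional weight $\omega$ acquires the factor $|\det(1+a)|^\omega$. Theorem 1(iii) extends to these by the Leibniz rule.

The untwisting of \cite{Hull14,CH} also extends. Let $L:\cU\to N$ transform under $u\varphi^*\in\mathcal G$ as
\be\label{Lrule}
L'=(\varphi^*L)\,u^{-1}.
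\ee
Then $\hat W=LW$ obeys $\hat W'=\varphi^*\hat W$, so it is a collection of ordinary tensors.

By the Iwasawa decomposition, a positive definite generalised metric can be written uniquely as
\be
\mathcal H(V,W)=\hat{\mathcal H}(LV,LW),
\ee
with $L\in N$ and with $\hat{\mathcal H}$ block diagonal in the degree. Its covariant transformation is
\be
\mathcal H'_{MN}(X)=\mathcal H_{PQ}(X+\xi)\,(F^{-1})^P{}_M\,(F^{-1})^Q{}_N .
\ee
By Theorem 1(ii) and uniqueness, this is equivalent to $\hat{\mathcal H}'=\varphi^*\hat{\mathcal H}$ together with (\ref{Lrule}).

Since $\exp\fm$ is normal in $N$, there is a unique ancillary transformation that brings $L$ to the form $e^C$ with $C\in\ff$. On the M-theory section $C=C_{(3)}+C_{(6)}$, and (\ref{norm}), (\ref{FM}) and (\ref{Lrule}) give
\be
C'_{(3)}=\varphi^*C_{(3)}+\Lambda_{(3)},\qquad
C'_{(6)}=\varphi^*C_{(6)}+\Lambda_{(6)}-\tfrac12\varphi^*C_{(3)}\wedge\Lambda_{(3)} .
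\ee
The covariant formula (\ref{main}) thus reproduces the finite gauge transformations of the supergravity potentials, with the parameters (\ref{L3}) and (\ref{L6}).

\end{document}
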